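# The homology and cup product of even Temperley–Lieb algebras over any ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sroka proved that a Temperley–Lieb algebra on an odd number of strands has no homology in positive degrees. We compute the homology in closed form in all remaining cases: for every even number of strands, every commutative ring and every parameter. The p-primary part is governed by the base-p digits of half the number of strands, and torsion of every prime power order occurs. We also give an explicit model for the cup product, and use it to answer a question of Boyd, Boyde, Randal-Williams and Sroka.

## 1. Introduction

Let $R$ be a commutative ring and $a\in R$. Let $\mathrm{TL}_N=\mathrm{TL}_N(R,a)$ be the Temperley–Lieb algebra on $N$ strands, with trivial module $\mathbb 1$. Write
$$H_*(\mathrm{TL}_N)=\operatorname{Tor}^{\mathrm{TL}_N}_*(\mathbb 1,\mathbb 1),\qquad H^*(\mathrm{TL}_N)=\operatorname{Ext}_{\mathrm{TL}_N}^*(\mathbb 1,\mathbb 1).$$

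### Previous results

Boyd and Hepworth [BH], supplemented by Randal-Williams [RW], proved that $H_q(\mathrm{TL}_N)=0$ for $0<q<N-1$, and for all $q>0$ if $a$ is a unit. Sroka [Sr] proved vanishing for all $q>0$ when $N$ is odd.

The best result for $N=2n\ge2$ is due to Boyd, Boyde, Randal-Williams and Sroka. Let $\Omega_n=\Omega_n(R,a)$ be the free associative $R$-algebra on $x_1,\dots,x_n$, with $|x_i|=2i-1$ and differential
$$dx_1=a,\qquad dx_i=\sum_{0<j<i}\binom ij x_jx_{i-j}\quad(i\ge2).$$

**Theorem 0** ([BBRS, Theorems 1.1 and 1.3]). *For $q>0$ there is an isomorphism of $R$-modules $H_q(\mathrm{TL}_{2n})\cong H_{q-2n+1}(\Omega_n)$.*

They evaluate this homology in the following cases [BBRS, Corollary 1.2]:

- $n!$ is invertible in $R/a$, and $a$ is zero or a non-zero-divisor;
- $n=2$ and $(R,a)=(\mathbb Z,0)$, where all torsion has order $2$. The case $n=2$ is studied further in [Bo].

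Their methods do not detect the product on $H^*(\mathrm{TL}_{2n})$, and they ask for it in [BBRS, Question 1.6]. In particular, they ask whether $H^*(\mathrm{TL}_{2n})\cong R[v]/(av)$ when $a$ is a non-zero-divisor and $n!$ is invertible in $R/a$.

### New results

Fix $n\ge1$. For a prime $p$, write $n=\sum_{i=0}^r n_ip^i$ in base $p$, with $n_r\neq0$. Let $i_1<\dots<i_s$ be the indices $i<r$ with $n_i\ne p-1$ (possibly $s=0$), and put $i_{s+1}=r$. Let $m_k$ be the least multiple of $p^{i_k}$ greater than $n$, so that $m_1=n+1$. Put $g_k=i_{k+1}-i_k$. Define
$$F_i=\prod_{j=i+1}^r\frac{1+t^{2p^j-1}}{1-t^{2p^j-2}},$$
$$P_{p,1}=\frac{F_0}{1-t^{2m_{s+1}-2}-\sum_{k=1}^s\left(t^{2m_k-2}+t^{2m_{k+1}-3}\right)F_{i_k}},$$
$$P_{p,e}=\frac1{1-t^{2n}-(1+t)\sum_{k:\,g_k\ge e}t^{2m_{k+1}-3}}\qquad(e\ge2).$$
Define $\mu_j(p^e)$ by
$$\sum_j\mu_j(p^e)\,t^j=\frac{P_{p,e}-P_{p,e+1}}{1+t}.$$
If $p>n$, then every $P_{p,e}$ equals $1/(1-t^{2n})$, and every $\mu_j(p^e)$ is zero.

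Let $K(a)$ be the complex $R\xrightarrow{a}R$ in degrees $1,0$. Let $K(a,b)=K(a)\otimes_RK(b)$ be the Koszul complex on $a,b$. The shift $\Sigma$ raises degrees by one.

**Theorem 1.** *For all $n$, $R$ and $a$, the $\mu_j(p^e)$ are nonnegative integers, and there is a chain homotopy equivalence*
$$\Omega_n\simeq\bigoplus_{k\ge0}\Sigma^{2nk}K(a)\ \oplus\bigoplus_{p\le n,\ e\ge1,\ j\ge0}\Sigma^jK(a,p^e)^{\oplus\mu_j(p^e)}.$$
*Consequently, for every $q>0$,*
$$H_q(\mathrm{TL}_{2n})\cong B_q\oplus\bigoplus_{p\le n,\ e\ge1}\ \bigoplus_{i=0}^2H_i\big(K(a,p^e)\big)^{\oplus\mu_{q-2n+1-i}(p^e)}.$$
*Here $B_q=R/a$ if $q\equiv-1 \pmod{2n}$, $B_q=\operatorname{ann}_R(a)$ if $q\equiv0\pmod{2n}$, and $B_q=0$ otherwise.*

Together with Sroka's theorem, this gives the homology of every Temperley–Lieb algebra.

**Corollary 2.**

1. *Over a field of characteristic $p$, with $a=0$, the Poincaré series of $H_*(\mathrm{TL}_{2n})$ is $1+t^{2n-1}(1+t)P_{p,1}$. The Betti numbers have polynomial growth if $p^r\mid n+1$, and exponential growth otherwise.*
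2. *For $(R,a)=(\mathbb Z,0)$, the summands $\mathbb Z/p^e$ of $H_*(\mathrm{TL}_{2n})$ are counted by $t^{2n-1}(P_{p,e}-P_{p,e+1})$. There is $p$-torsion if and only if $p\le n$. It then first appears in degree $2n+2p-3$, and its exponent is exactly $p^{\max(1,g_1,\dots,g_s)}$.*

For example, $\mathbb Z/p^e$ occurs when $n=p^{e+1}-2$, and $H_{24}(\mathrm{TL}_{12}(\mathbb Z,0))$ has a summand $\mathbb Z/4$. For $n=p=2$ the torsion series is $t^5/\big((1-t-t^3)(1-t^4)\big)$, in agreement with [BBRS].

To describe products, let $\mathcal E_n$ be the free $R$-module on a unit $1$ and symbols $[j_1,\dots,j_k]$, where $k\ge0$ and $1\le j_l\le n$. Such a symbol has degree $2n-1+\sum_l(2j_l-1)$. For sequences $I$ and $J$, define
$$[I]\cdot[J]=[I,n,J].$$
Define a differential by
$$\begin{aligned}\delta[j_1,\dots,j_k]={}&\sum_{l=1}^{k-1}(-1)^l\binom{j_l+j_{l+1}}{j_l}[j_1,\dots,j_l+j_{l+1},\dots,j_k]\\&-a\sum_{l=0}^k(-1)^l[j_1,\dots,j_l,1,j_{l+1},\dots,j_k].\end{aligned}$$
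Symbols with an entry greater than $n$ are read as zero.

**Theorem 3.** *For all $n$, $R$ and $a$, there is an isomorphism of graded $R$-algebras $H^*(\mathrm{TL}_{2n})\cong H^*(\mathcal E_n)$.*

**Corollary 4.**

1. *Suppose $n\ge2$ and $n!$ is invertible in $R/a$. Then $H^*(\mathrm{TL}_{2n})$ is the cohomology algebra of $\Lambda[u]\otimes R[v]$, where $|u|=2n-1$, $|v|=2n$ and $du=av$. If $a$ is a non-zero-divisor, this algebra is $R[v]/(av)$. The last statement also holds for $n=1$.*
2. *Suppose $R$ is a field of characteristic $p$, with $0<p\le n$ and $a=0$. Then $H^*(\mathrm{TL}_{2n})$ is not finitely generated as an algebra. If $n=p^r$, it is a free associative algebra. If $p^r\mid n+1$, all products of classes of positive degree vanish.*

Part (1) answers the specific question in [BBRS] affirmatively. Outside the cases described in Corollary 4, we give the ring through the model $\mathcal E_n$ and do not give a presentation by generators and relations.

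Theorem 0 is the only result we use from [BBRS].

## 2. Reduction to a truncated divided power algebra

Reductions to the case $(\mathbb Z,0)$ also appear in [BBRS]. We need the following chain-level form.

**Lemma 5.** *There is a nonnegatively graded complex $\mathcal N$ of finitely generated free abelian groups, depending only on $n$, such that $\Omega_n(R,a)\cong K(a)\otimes_{\mathbb Z}\mathcal N$.*

*Proof.* Write $d=d_0+a\partial$. Here $d_0$ is the differential of $\Omega_n(\mathbb Z,0)$, and $\partial$ is the graded derivation with $\partial x_1=1$ and $\partial x_i=0$ for $i>1$. The identity $d^2=0$ over $\mathbb Z[a]$ gives $\partial^2=0$ and $d_0\partial+\partial d_0=0$. So $\mathcal N=\ker\partial$ is a subcomplex of $\Omega_n(\mathbb Z,0)$.

The identity $w=\partial(x_1w)+x_1\partial w$ shows that $\Omega_n(\mathbb Z,0)=\mathcal N\oplus x_1\mathcal N$. For $w\in\mathcal N$ we have $dw=d_0w$ and $d(x_1w)=aw-x_1d_0w$. This is the differential of $K(a)\otimes\mathcal N$. ∎

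Write $M(b)$ for the complex with one generator in each of degrees $1,0$ and differential $b$. Up to homotopy, $\mathcal N$ is a sum of shifts of $\mathbb Z$ and of complexes $M(p^e)$. We must count these summands.

Fix a prime $p$ and put $\mathcal O=\mathbb Z_{(p)}$. Let $C$ be a bounded-below complex of finitely generated free $\mathcal O$-modules. It is a sum of a contractible complex and shifts of $\mathcal O$ and of $M(p^f)$ with $f\geq1$. The multiplicities are determined by $H_*(C)$.

Let $\beta_e(C)$ be the rank generating series of the sum of all the summands $\mathcal O$ and all the summands $M(p^f)$ with $f\ge e$. This is the Poincaré series of the $e$-th Bockstein page. It is additive. It is also multiplicative, because
$$M(p^f)\otimes M(p^{f'})\cong M(p^f)\oplus\Sigma M(p^f)\qquad(f\le f').$$
The summands $\Sigma^jM(p^e)$ are counted by $(\beta_e-\beta_{e+1})/(1+t)$, and the summands $\Sigma^j\mathcal O$ by $\lim_e\beta_e$.

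For large $e$ we have $P_{p,e}=1/(1-t^{2n})$. By Lemma 5 and Theorem 0, Theorem 1 will therefore follow from
$$\beta_e(\Omega_n(\mathcal O,0))=(1+t)P_{p,e}.\tag{1}$$

Let $A_n$ be the truncated divided power algebra over $\mathbb Z$. It has basis $\gamma_0,\dots,\gamma_n$, with $\gamma_i\gamma_j=\binom{i+j}i\gamma_{i+j}$ and $\gamma_k=0$ for $k>n$. Give $\gamma_i$ weight $i$, and put $A=A_n\otimes\mathcal O$.

As observed in [BBRS], $\Omega_n(\mathcal O,0)$ is the weightwise dual of the normalized bar complex of $A$. The word $x_{j_1}\cdots x_{j_\ell}$ is dual to $[\gamma_{j_1}|\cdots|\gamma_{j_\ell}]$. Thus homological degree $\ell$ and weight $w$ correspond to degree $2w-\ell$ in $\Omega_n$.

For a weight-graded complex, define $\beta_e^*$ like $\beta_e$, but count a generator of degree $\ell$ and weight $w$ by $t^{2w-\ell}$. Since $M(p^f)$ is self-dual up to shift,
$$\beta_e(\Omega_n(\mathcal O,0))=\beta_e^*(\mathcal O\otimes_A^{\mathbf L}\mathcal O).\tag{2}$$

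## 3. Proof of Theorem 1

In this section all complexes are weight-graded, and $\langle m\rangle$ raises weights by $m$.

### 3.1 A complete intersection mapping onto $A$

Define
$$Q=\mathcal O[y_0,\dots,y_r]/(y_{j-1}^p-py_j:1\le j\le r),\qquad \operatorname{wt}y_j=p^j.$$
This ring is obtained from $\mathcal O[y_r]$ by adjoining $y_{r-1},\dots,y_0$ through monic equations. So the relations form a regular sequence, and $Q$ has an $\mathcal O$-basis with one element in each weight $m\ge0$:
$$b_m=y_0^{d_0}\cdots y_r^{d_r},\qquad m=\sum_j d_jp^j,\quad d_j<p\text{ for }j<r.$$
Let $I_m$ be the ideal spanned by the $b_j$ with $j\ge m$.

The assignment $y_j\mapsto y^{p^j}/p^{(p^j-1)/(p-1)}$ embeds $Q$ in $\mathbb Q[y]$. By Legendre's formula, it sends $b_m$ to an $\mathcal O$-unit multiple of $y^m/m!$ whenever $m<p^{r+1}$. Hence
$$A\cong Q/I_{n+1}.$$

Let $Q_i\subset Q$ be the subalgebra generated by $y_i,\dots,y_r$. It is a ring of the same form, with $r$ replaced by $r-i$ and weights multiplied by $p^i$. The $Q_i$-module $Q$ is free on $b_0,\dots,b_{p^i-1}$, and
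$$I_m\cong Q\otimes_{Q_i}(I_m\cap Q_i)\qquad\text{if }p^i\mid m.\tag{3}$$

We use Tate's theorem [T, Theorem 4]. Let $(f_j)$ and $(t_i)$ be regular sequences in a Noetherian ring $S$, with $f_j=\sum_i c_{ji}t_i$. Adjoin to $S/(f)$ exterior variables $\xi_i$ of degree one and divided power variables $z_j$ of degree two, with $d\xi_i=t_i$ and $dz_j=\sum_i c_{ji}\xi_i$. The resulting dga is a free resolution of $S/(t)$ over $S/(f)$.

For $1\le h<p$, apply this to the sequence $(y_0^h,y_1,\dots,y_r)$. We obtain a $Q$-free resolution of $Q/I_h$, in which
$$dz_1=y_0^{p-h}\xi_0-p\xi_1,\qquad dz_j=y_{j-1}^{p-1}\xi_{j-1}-p\xi_j\quad(j\ge2).$$
Define complexes over $\mathcal O$ by
$$E_i=\bigotimes_{j=i+1}^r\big(\Lambda[\xi_j]\otimes\Gamma[z_j]\big),\qquad dz_j^{(k)}=-p\,\xi_jz_j^{(k-1)},$$
where $\xi_j$ and $z_j$ have weight $p^j$. Tensoring the resolution with $\mathcal O$ gives
$$\mathcal O\otimes_Q^{\mathbf L}Q/I_h\simeq E_0\oplus\Sigma E_0\langle h\rangle.\tag{4}$$

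We have $E_i=\mathcal O\oplus Y_i$, where $Y_i$ is a sum of shifts of $M(p)$ lying in weights at least $p^{i+1}$. Indeed, this holds for each tensor factor and is preserved by tensor products. In particular,
$$\beta_1^*(E_i)=F_i,\qquad\beta_e^*(E_i)=1\quad(e\ge2).\tag{5}$$

Put $C(m)=\mathcal O\otimes_Q^{\mathbf L}I_m$. It vanishes in weights below $m$. In weight $m$ it is $\mathcal O$, placed in degree zero.

### 3.2 An integral Golod decomposition

The next argument is an integral version of Golod's construction [G]. The use of a principal ideal containing the defining ideal goes back to Shamash [Sh].

**Proposition 6.** *With $T$ denoting the tensor algebra over $\mathcal O$,*
$$\mathcal O\otimes_A^{\mathbf L}\mathcal O\simeq(E_0\oplus\Sigma E_0\langle1\rangle)\otimes T(\Sigma^2C(n+1)).$$

*Proof.* Let $X$ be Tate's resolution of $\mathcal O=Q/I_1$. Put $I=I_{n+1}$ and $J=(y_r^{n_r})=I_{n_rp^r}$. Since $n_rp^r\le n<2n_rp^r$, we have $J^2\subset I\subset J$.

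Let $W=X/IX$, which is a dga of free $A$-modules. Let $U$ be the part of $JX/IX$ in weights greater than $n$. Then $U$ is $\mathcal O$-free and $U^2=0$.

Both $X$ and $JX\cong X\langle n_rp^r\rangle$ are acyclic in weights greater than $n$, and hence so is $X/JX$. Therefore $U\to W$ is a quasi-isomorphism in those weights. In weights at most $n$ we have $W=X\simeq\mathcal O$. So $\mathcal O\oplus U\to W$ is a quasi-isomorphism of dgas. Also, the exact sequence
$$0\to IX\to(JX)_{>n}\to U\to0$$
gives $U\simeq\Sigma IX\simeq\Sigma C(n+1)$.

Consider the normalized two-sided bar construction
$$\operatorname{Bar}(W,\mathcal O\oplus U,\mathcal O)=W\otimes T(\Sigma U).$$
It is quasi-isomorphic to $\operatorname{Bar}(\mathcal O\oplus U,\mathcal O\oplus U,\mathcal O)\simeq\mathcal O$. It is also a nonnegatively graded complex of free $A$-modules, so it is a free resolution of $\mathcal O$.

Since $U^2=0$, its differential consists of the internal differentials and the action of $U$ on $W$. This action takes values in $JW$, so it disappears on applying $\mathcal O\otimes_A-$. What remains is the tensor product of complexes $(\mathcal O\otimes_QX)\otimes T(\Sigma U)$. Now use (4) with $h=1$. ∎

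### 3.3 The complexes $C(m)$

For $m\ge1$, put $\nu(m)=\min(v_p(m),r)$. If $\nu(m)=r$, then $I_m$ is freely generated by a power of $y_r$, so $C(m)\simeq\mathcal O\langle m\rangle$.

**Proposition 7.** *Suppose $\nu(m)=i<r$, and let $m'$ be the least multiple of $p^{i+1}$ greater than $m$. Then*
$$C(m)\simeq\mathcal O\langle m\rangle\oplus M(p^{\nu(m')-i})\langle m'\rangle\oplus Y_i\langle m\rangle\oplus\Sigma Y_i\langle m'\rangle\oplus C(m')_{>m'},$$
*where the last subscript denotes the part in weights greater than $m'$.*

*Proof.* By (3) we may replace $Q$ by $Q_i$, so assume $i=0$. Put $h=m'-m$, so that $1\le h<p$. For $j<h$ we have $b_jb_m=b_{m+j}$. Thus $I_m/I_{m'}\cong(Q/I_h)\langle m\rangle$. By (4), there is a triangle
$$C(m')\to C(m)\to E_0\langle m\rangle\oplus\Sigma E_0\langle m'\rangle\xrightarrow{\ \tau\ }\Sigma C(m').$$
We examine it one weight at a time. Note that $Y_0\langle m\rangle$ lies in weights at least $m+p>m'$.

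*Weights below $m'$.* The only contribution is $\mathcal O\langle m\rangle$.

*Weight $m'$.* The triangle shows that $C(m)$ is equivalent here to a complex $\mathcal O\to\mathcal O$ in degrees $1,0$. Its cokernel is the weight $m'$ part of $I_m/(y_0,\dots,y_r)I_m$. Since $h<p$, only $y_0$ contributes to the denominator. The relations of $Q$ give
$$y_0b_{m'-1}=p^{\nu(m')}b_{m'},$$
with one factor of $p$ for each carry. So this part is $M(p^{\nu(m')})$.

*Weights above $m'$.* The source of $\tau$ is $Y=Y_0\langle m\rangle\oplus\Sigma Y_0\langle m'\rangle$. It suffices to show that $\tau$ is null-homotopic on $Y$.

We first show that $\tau$ is zero on mod $p$ homology. Let bars denote reduction mod $p$, and put $I'=I_{m'}\cap Q_1$. We have $\bar Q=\bar Q_1[y_0]/(y_0^p)$. So $y_0\mapsto0$ defines a ring retraction $\bar Q\to\bar Q_1$, which carries $\bar I_m$ onto $\bar I'$. The resulting composite
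$$\operatorname{Tor}^{\bar Q_1}(\mathbb F_p,\bar I')\to\operatorname{Tor}^{\bar Q}(\mathbb F_p,\bar I_{m'})\to\operatorname{Tor}^{\bar Q}(\mathbb F_p,\bar I_m)\to\operatorname{Tor}^{\bar Q_1}(\mathbb F_p,\bar I')$$
is the identity. Its first map is an isomorphism by (3), so its second map is injective. As the rings and ideals being reduced are $\mathcal O$-free, this second map is the one induced by $C(m')\to C(m)$ on mod $p$ homology. So $\tau$ is zero on mod $p$ homology.

Now represent $\tau$ by a chain map from $Y$ to a free complex whose differential is divisible by $p$. Both complexes have zero differential mod $p$, so $\tau=p\tau'$. The map $\tau'$ is a chain map because the target is torsion-free. Multiplication by $p$ on $Y$ is null-homotopic, since $Y$ is a sum of shifts of $M(p)$. Hence $\tau$ is null-homotopic. ∎

### 3.4 Counting the summands

By the definition of the $i_k$, we have $\nu(m_k)=i_k$. For $k\le s$, the least multiple of $p^{i_k+1}$ greater than $m_k$ is $m_{k+1}$. Iterating Proposition 7 from $m_1=n+1$ gives
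$$C(n+1)\simeq\mathcal O\langle n+1\rangle\oplus\bigoplus_{k=1}^s\Big(M(p^{g_k})\langle m_{k+1}\rangle\oplus Y_{i_k}\langle m_k\rangle\oplus\Sigma Y_{i_k}\langle m_{k+1}\rangle\Big).$$
Put $V_e=\beta_e^*(\Sigma^2C(n+1))$. By (5), for $e\ge2$,
$$V_e=t^{2n}+(1+t)\sum_{k:\,g_k\ge e}t^{2m_{k+1}-3}.$$
For $e=1$,
$$\begin{aligned}V_1&=t^{2m_1-2}+\sum_{k=1}^s\Big(t^{2m_{k+1}-2}+t^{2m_{k+1}-3}+(t^{2m_k-2}+t^{2m_{k+1}-3})(F_{i_k}-1)\Big)\\&=t^{2m_{s+1}-2}+\sum_{k=1}^s(t^{2m_k-2}+t^{2m_{k+1}-3})F_{i_k}.\end{aligned}$$
Proposition 6 now gives
$$\beta_e^*(\mathcal O\otimes_A^{\mathbf L}\mathcal O)=\frac{(1+t)\,\beta_e^*(E_0)}{1-V_e}=(1+t)P_{p,e}.$$
With (2), this proves (1), and hence Theorem 1. ∎

**Proof of Corollary 2.** (1) In characteristic $p$, the complex $K(0,\ell^e)$ is acyclic for primes $\ell\neq p$. For $\ell=p$ its Poincaré series is $(1+t)^2$. The sum over $e$ telescopes to the stated formula.

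The condition $p^r\mid n+1$ means that $s=0$. In that case $P_{p,1}=F_0/(1-t^{2n})$, which has polynomial growth. If $s>0$, then $P_{p,1}$ dominates $1/(1-t^{2m_1-2}-t^{2m_{s+1}-2})$ coefficientwise, so its radius of convergence is less than one.

(2) Over $\mathbb Z$, the complex $K(0,p^e)$ has homology $\mathbb Z/p^e$ in degrees $0$ and $1$. This gives the counting formula. For $e\ge2$, the difference $P_{p,e}-P_{p,e+1}$ is nonzero exactly when some $g_k$ equals $e$. Modulo $t^{2n}$ we have $P_{p,1}\equiv F_0$, and $P_{p,e}\equiv1$ for $e\geq2$. So if $p\le n$, the series $P_{p,1}-P_{p,2}$ begins with $t^{2p-2}$. ∎

## 4. Proof of Theorem 3

We work over $R=\mathbb Z[a]$ until the last step. For an augmented dga $B$, let $\operatorname{Bar}(B)$ denote its normalized bar coalgebra. The dual of $\operatorname{Bar}(\mathrm{TL}_{2n})$ computes the algebra $H^*(\mathrm{TL}_{2n})$.

### 4.1 Cell attachments as bar constructions

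Let $B$ be a dga and $\omega\in B$ a cycle of degree $2n-2$. Let $B\langle x\rangle$ be obtained by freely adjoining $x$ with $dx=\omega$. Define also the augmented dga
$$B^\omega=R\oplus\Sigma^{2n-2}B,$$
whose augmentation ideal has product $b*b'=b\omega b'$.

Let $\sigma$ be a formal cycle of degree $2n-1$. The assignment
$$[b_1|\cdots|b_k]\longmapsto\sigma\,b_1xb_2x\cdots xb_k$$
is an isomorphism of complexes
$$\operatorname{Bar}(B^\omega)\cong R\oplus\sigma B\langle x\rangle.\tag{6}$$
Indeed, differentiating an $x$ multiplies its two neighbours in $B^\omega$, and the Leibniz signs are the bar signs. Under (6), the reduced coproduct cuts a word at each occurrence of $x$:
$$\sigma w\longmapsto\sum_{w=w'xw''}\sigma w'\otimes\sigma w''.\tag{7}$$

Take $B=\Omega_{n-1}$ (with $\Omega_0=R$) and $\omega=dx_n$, so that $B\langle x\rangle=\Omega_n$. Dualize with the conventions $\delta f=f\circ d$ and $(fg)(z)=\sum f(z')g(z'')$. The result is exactly $\mathcal E_n$, with $[j_1,\dots,j_k]$ dual to $\sigma x_{j_1}\cdots x_{j_k}$.

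It therefore suffices to connect $\operatorname{Bar}(\mathrm{TL}_{2n})$ to $R\oplus\sigma\Omega_n$ by quasi-isomorphisms of dg coalgebras.

### 4.2 Quotients of the Temperley–Lieb category

For even $i,j\geq0$, let $\mathcal T(i,j)$ be the free module on planar matchings with $i$ points on the left and $j$ on the right. Composition is written from left to right, and each closed loop is replaced by $a$. Thus $\mathcal T(2n,2n)=\mathrm{TL}_{2n}$.

Following Drinfeld [D], let $\mathcal D_m$ be the dg category obtained from $\mathcal T$ by freely adjoining degree one endomorphisms $\epsilon_k$ with $d\epsilon_k=1_k$, for $k=2,4,\dots,2m$. Explicitly, the degree $q$ part of $\mathcal D_m(i,j)$ is
$$\bigoplus_{k_1,\dots,k_q\in\{2,4,\dots,2m\}}\mathcal T(i,k_1)\,\epsilon\,\mathcal T(k_1,k_2)\,\epsilon\cdots\epsilon\,\mathcal T(k_q,j),$$
where each $\epsilon$ marks a tensor product over $R$. Put $L_m=\mathcal D_m(0,0)$, so that $L_0=R$. This is a variant of the dga of planar loops of [BBRS].

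A $\mathbb Z$-basis element of $\mathcal D_m(i,j)$ is a power of $a$ times a string of diagrams. Erasing the $\epsilon$'s and composing gives an element $a^wD$, with $D$ a diagram. We call this its *type*. The differential preserves types. On $L_m$, the exponent $w$ defines a multiplicative *weight* grading.

Fix $n\ge1$. Write $\mathcal D=\mathcal D_{n-1}$, $L=L_{n-1}$ and $Z=\mathcal D(2n,2n)$. The augmentation of $\mathrm{TL}_{2n}$, the degree zero part of $Z$, extends to the dga $Z$. Let $Z_+$ be its kernel.

**Lemma 8.** *There are cycles $c\in\mathcal D(0,2n)$ and $c'\in\mathcal D(2n,0)$ of degree $n-1$, each of a single type, with the following properties. The product $cc'$ has weight $n$. The maps*
$$b\mapsto bc,\qquad b\mapsto c'b,\qquad b\mapsto c'bc$$
*are, up to shift and signs, quasi-isomorphisms from $L$ to $\mathcal D(0,2n)$, $\mathcal D(2n,0)$ and $Z_+$ respectively.*

*Proof.* We use Sroka's complex of innermost cups [Sr]. Let $G$ range over the subsets of $\{1,\dots,2n-1\}$ with no two consecutive elements. Let $\cup_G\in\mathcal T(2n-2|G|,2n)$ join the right points $j,j+1$ for each $j\in G$, with all other strands passing through. For $j\in G$, write $\cup_G=\cup_{G,j}\cup_{G\setminus j}$, where $\cup_{G,j}$ has a single cup. Define
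$$\mathcal S(i)=\bigoplus_G\mathcal D(i,2n-2|G|)\,s_G,$$
where $s_G$ is a symbol of degree $|G|$ and
$$ds_G=\sum_{j\in G}(-1)^{\#\{j'\in G:\,j'<j\}}\cup_{G,j}s_{G\setminus j}.$$

Let $S(i)\subset\mathcal S(i)$ be the subcomplex with no $\epsilon$'s. Its basis consists of the diagrams $D\in\mathcal T(i,2n)$ together with a marked set $G$ of innermost right cups. So $S(i)$ is the sum over $D$ of the augmented chain complexes of the simplices on the innermost right cups of $D$. For $i\le2n$, every $D$ other than the identity has such a cup. Hence $S(i)$ is contractible for $i<2n$, and $S(2n)\simeq R\cdot1$.

Filter $\mathcal S(i)$ by the number of $\epsilon$'s. Every filtration quotient after $S(i)$ is a sum of shifted copies of complexes $S(k)$ with $k<2n$. Therefore $\mathcal S(0)\simeq0$ and $\mathcal S(2n)\simeq R\cdot1$.

Next filter by $|G|$. The bottom layer is $\mathcal D(i,2n)$. The layers with $0<|G|<n$ are contracted by signed right multiplication by $\epsilon$. The top layer is one copy of $\mathcal D(i,0)$, indexed by $G_0=\{1,3,\dots,2n-1\}$.

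Since the middle layers are acyclic, there is an element
$$\theta=s_{G_0}+(\text{terms in lower layers})\in\mathcal S(0)$$
whose boundary $c=d\theta$ lies in the bottom layer. Assign to $fs_G$ the type of $f\cup_G$. The differential preserves this type, so we may take $c$ to have type $\cup_{G_0}$.

The subcomplex $\mathcal D(i,2n)\oplus\mathcal D(i,0)\theta$ of $\mathcal S(i)$ is the mapping cone of right multiplication by $c$. The quotient consists of the middle layers, so it is acyclic. Taking $i=0$ and $i=2n$ shows that right multiplication by $c$ gives quasi-isomorphisms, up to shift,
$$L\to\mathcal D(0,2n),\qquad\mathcal D(2n,0)\to Z_+.$$

The mirror-image argument gives a cycle $c'$, of the mirror-image type, such that left multiplication by $c'$ is a quasi-isomorphism $L\to\mathcal D(2n,0)$. Finally, $\cup_{G_0}$ and its mirror image compose to $n$ loops, so $cc'$ has weight $n$. ∎

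**Lemma 9.** *Form $L\langle x\rangle$ with $dx=cc'$, where $x$ has weight $n$.*

1. *There are quasi-isomorphisms of dg coalgebras*
$$\operatorname{Bar}(\mathrm{TL}_{2n})\to\operatorname{Bar}(Z)\leftarrow R\oplus\sigma L\langle x\rangle.$$
2. *The map $L\langle x\rangle\to L_n$ given by $x\mapsto(-1)^{n-1}c\,\epsilon_{2n}c'$ is a weight-preserving quasi-isomorphism of dgas.*

*Proof.* (1) For even $k$ with $0<k<2n$, zigzags in one strand give diagrams $f\in\mathcal T(k,2n)$ and $g\in\mathcal T(2n,k)$ with $fg=1_k$. So $\mathcal T(2n,k)\cong\mathrm{TL}_{2n}\,gf$, where $gf$ is an idempotent in the augmentation ideal. This module is projective, and $\mathbb 1\otimes_{\mathrm{TL}_{2n}}-$ kills it.

In each positive degree, $Z$ is a sum of such modules. Hence the augmentation $\mathbb 1\otimes^{\mathbf L}_{\mathrm{TL}_{2n}}Z\to\mathbb 1$ is a quasi-isomorphism of right $Z$-modules. Applying $-\otimes_Z^{\mathbf L}\mathbb 1$ shows that the left-hand map is a quasi-isomorphism.

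The formula $b\mapsto(-1)^{(n-1)|b|}c'bc$ defines a map of augmented dgas $L^{cc'}\to Z$. It is a quasi-isomorphism by Lemma 8. Taking bar constructions and using (6) gives the right-hand map.

(2) The map is the identity on $L$, so it suffices to compare the quotients by $L$. The quotient $L_n/L$ is the suspension of the unnormalized two-sided bar construction on $(\mathcal D(0,2n),Z,\mathcal D(2n,0))$. It projects quasi-isomorphically onto the normalized construction.

Filter $L\langle x\rangle/L$ by the number of $x$'s, and the normalized construction by the number of $\epsilon_{2n}$'s. On filtration quotients, the composite is, up to shifts and signs, the map
$$L\otimes L^{\otimes q}\otimes L\to\mathcal D(0,2n)\otimes Z_+^{\otimes q}\otimes\mathcal D(2n,0)$$
obtained by tensoring the maps of Lemma 8. All these complexes are free and bounded below, so this is a quasi-isomorphism. ∎

### 4.3 Identifying the attaching cycle

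Give $x_i$ weight $i$ and $a$ weight one. We construct weight-preserving dga quasi-isomorphisms $\phi_n:\Omega_n\to L_n$ by induction, starting from $\phi_0=\mathrm{id}_R$. Suppose $\phi=\phi_{n-1}$ is given, and put $\omega=dx_n\in\Omega_{n-1}$.

**Lemma 10.** *After possibly changing the sign of $c$, the cycles $\phi(\omega)$ and $cc'$ are homologous in $L$.*

*Proof.* For $n=1$, the cycles $c$ and $c'$ are the cup and the cap, so $cc'=a=\omega$.

Let $n\ge2$ and $V=H_{2n-2}(\Omega_{n-1})$. This is a finitely generated $\mathbb Z[a]$-module killed by $a=dx_1$, so it is a finitely generated abelian group. Write $V=V'\oplus V''$, where $V'$ is the part of weight $n$.

If a monomial is $a^k$ times a word of length $\ell$, then twice its weight minus its degree equals $2k+\ell$. So in weight $n$, the complex $\Omega_{n-1}$ is zero in degree $2n-1$, and its elements of degree $2n-2$ have the form $\sum_j\lambda_jx_jx_{n-j}$ with $\lambda_j\in\mathbb Z$.

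If such an element is a cycle, the coefficient of $x_jx_1x_{n-j-1}$ in its boundary gives
$$(j+1)\lambda_{j+1}=(n-j)\lambda_j\qquad(1\le j\le n-2).$$
So every cycle is a rational multiple of the nonzero cycle $\omega$, and $V'\cong\mathbb Z$.

Let $\omega'\in V'$ correspond under $\phi$ to the class of $cc'$. By Lemma 9(1),
$$H_{4n-3}(\mathrm{TL}_{2n})\cong H_{2n-2}(L\langle x\rangle)\cong V'/\mathbb Z\omega'\oplus V''.$$
By Theorem 0, the same group is isomorphic to
$$H_{2n-2}(\Omega_n)\cong V'/\mathbb Z\omega\oplus V''.$$
Cancelling the finitely generated group $V''$ gives $V'/\mathbb Z\omega'\cong V'/\mathbb Z\omega$. Hence $\omega'=\pm\omega$. ∎

Write $\phi(\omega)=cc'+d\eta$, with $\eta\in L$ of weight $n$. Extend $\phi$ to a dga map
$$\psi:\Omega_n\to L\langle x\rangle,\qquad x_n\mapsto x+\eta.$$
Filter the two sides by the number of occurrences of $x_n$ and $x$. On filtration quotients, $\psi$ is a tensor power of $\phi$, so $\psi$ is a quasi-isomorphism. Composing it with the map of Lemma 9(2) gives $\phi_n$ and completes the induction.

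The map $\psi$ also commutes with the coproduct (7). To see this, expand $\psi(w)$ by choosing which occurrences of $x_n$ become $x$ and which become $\eta$. Cutting at one of the resulting $x$'s is the same as first cutting $w$ at that occurrence and then expanding both halves.

Together with Lemma 9(1), we obtain quasi-isomorphisms of dg coalgebras
$$\operatorname{Bar}(\mathrm{TL}_{2n})\to\operatorname{Bar}(Z)\leftarrow R\oplus\sigma\Omega_n.$$
These are maps of nonnegatively graded free complexes over $\mathbb Z[a]$, so they are chain homotopy equivalences. They remain so after base change to any pair $(R,a)$, and after dualizing. By §4.1, this proves Theorem 3. ∎

## 5. Proof of Corollary 4

**(1)** In $\mathcal E_n$, put $u=-[\,]$ and $v=[1]$, where $[\,]$ is the empty symbol. Then $\delta u=av$ and $\delta v=0$. If $n=1$, then $\mathcal E_1=R[u]$ with $v=u^2$, and the assertion follows directly.

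Let $n\ge2$. Define a cochain map $\iota:\Lambda[u]\otimes R[v]\to\mathcal E_n$ by sending $v^k$ and $uv^k$ to the elements with the same names. Explicitly,
$$uv^k=-[n,1,\dots,n,1],\qquad v^{k+1}=[1,n,1,\dots,n,1].$$
We first show that $\iota$ is a quasi-isomorphism over each residue field $\kappa=R/\mathfrak m$, for $\mathfrak m$ maximal.

If $a\ne0$ in $\kappa$, both sides have cohomology $\kappa$, concentrated in degree zero. Otherwise $n!\ne0$ in $\kappa$, and by Theorem 1 both sides have Poincaré series $(1+t^{2n-1})/(1-t^{2n})$. The element
$$\alpha=\sum_{j=1}^n\frac{x_jx_{n+1-j}}{j!\,(n+1-j)!}$$
is a cycle in $\Omega_n(\kappa,0)$. The cocycles $uv^k$ and $v^{k+1}$ evaluate to $\pm(n!)^{-k}$ on the cycles $\sigma\alpha^k$ and $\sigma x_1\alpha^k$ respectively. So $\iota$ is injective on cohomology over $\kappa$, and therefore bijective.

The cone of $\iota$ is thus a complex of finitely generated free $R$-modules that is contractible modulo every maximal ideal $\mathfrak m$. Lift such a contraction to a map $h$ over $R_{\mathfrak m}$. By Nakayama's lemma, $dh+hd$ is an automorphism, so the localized cone is acyclic. Hence $\iota$ is a quasi-isomorphism over $R$.

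It remains to check products. The cohomology of the source is generated by $v$ and the classes $bu$ with $ab=0$. For such $b$, in $\mathcal E_n$ we have
$$\delta(b[1,n-1])=-nb\,u^2,\qquad\delta(b[1,n-1,1])=nb\,(uv-vu).$$
The integer $n$ acts invertibly on the $R/a$-module $\operatorname{ann}_R(a)$. So in $H^*(\mathcal E_n)$ the classes $bu$ commute with $v$, and any two of them have product zero. Thus $\iota$ induces an isomorphism of algebras.

**(2)** Since $a=0$, the complex $\mathcal E_n^{>0}$ is a regrading of the normalized bar complex of $A_n\otimes R$. Setting to zero the symbols that contain $n$ gives the map
$$\pi:\operatorname{Tor}^{A_n\otimes R}(R,R)\to\operatorname{Tor}^{A_{n-1}\otimes R}(R,R)$$
induced by the quotient $A_n\to A_{n-1}$. By the product formula in $\mathcal E_n$, the map $\pi$ kills all products of classes of positive degree.

The quotient $A_n\otimes R\to A_{p-1}\otimes R=R[y]/(y^p)$ factors through $A_{n-1}\otimes R$, and it is split by $y\mapsto\gamma_1$. So the indecomposables of $H^*(\mathrm{TL}_{2n})$ surject onto $\operatorname{Tor}^{R[y]/(y^p)}(R,R)$, which is infinite-dimensional. Hence the algebra is not finitely generated.

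As an algebra, $\mathcal E_n$ is free on the symbols that do not contain $n$. If $n=p^r$, then $\binom nj=0$ in $R$ for $0<j<n$, so these symbols span a subcomplex. By the Künneth theorem, $H^*(\mathcal E_n)$ is the tensor algebra on the cohomology of that subcomplex.

Finally, suppose $p^r\mid n+1$. By §3.1,
$$A_n\otimes R\cong R[y_0,\dots,y_r]/(y_0^p,\dots,y_{r-1}^p,y_r^{n_r+1}).$$
This is an Artinian Gorenstein local ring of embedding dimension $r+1\ge2$. Its quotient by its socle is $A_{n-1}\otimes R$. Levin and Avramov [LA] proved that for such a ring the map to the quotient by the socle is a Golod homomorphism, and in particular is injective on Tor of the residue field with itself. So $\pi$ is injective, and all products of classes of positive degree vanish. ∎
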